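# Summing over branches: a short proof of the László–Szilágyi theorem on topological Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** László and Szilágyi showed that the counting function of the topological Poincaré series of a negative definite plumbing tree is a single quasipolynomial on an explicit cone, and that it is a sum of vertex and edge terms there. From this they constructed a polynomial part of the series which computes the Seiberg–Witten invariant. We give a short elementary proof of these results. It rests on one lemma, proved by comparing degrees in one variable: a certain signed sum over any branch of the tree equals 1.

## 1. Statements

### 1.1. Notation

Let $T$ be a finite tree with vertex set $V$ and valencies $\delta_v$. Let $A$ be the negative of its intersection matrix. Thus $A$ is a positive definite integer matrix whose off-diagonal entry $A_{vw}$ is $-1$ if $vw$ is an edge and $0$ otherwise.

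All entries of $A^{-1}$ are positive. Indeed, for large $c$ we have $A^{-1}=c^{-1}\sum_{k\ge0}(1-A/c)^k$, the matrix $1-A/c$ is nonnegative, and $T$ is connected. The same holds for the submatrix $A_B$ of any subtree $B$.

Put $L=\mathbb Z^V$, with basis $E_v$, and $L'=A^{-1}L$, with basis $E_v^*=A^{-1}E_v$. We regard each $h\in H=L'/L$ as a coset, and $r_h$ denotes its element in $[0,1)^V$. The topological Poincaré series is the Taylor expansion $\sum_{l\in L'}p(l)\mathbf t^l$ of
$$f(\mathbf t)=\prod_{v\in V}(1-\mathbf t^{E_v^*})^{\delta_v-2}.$$
Writing $[s^n]$ for the coefficient of $s^n$, we have
$$p(l)=\prod_{v\in V}p_v(l),\qquad p_v(l)=[s^{(Al)_v}]\,(1-s)^{\delta_v-2}. \tag{1}$$
The factor $p_v(l)$ depends only on the coordinates of $l$ at $v$ and its neighbours.

The polynomial $D=\prod_{\delta_v<2}(1-\mathbf t^{|H|E_v^*})^{2-\delta_v}$ has exponents in $L$ and clears the denominator of $f$. So $Z_h=\sum_{l\in h}p(l)\mathbf t^l$ is the expansion of a fraction $f_h$ with denominator $D$. For $\emptyset\ne I\subseteq V$, the argument $\mathbf t_I$ means that we put $t_v=1$ for $v\notin I$. The *counting function* of $Z_h(\mathbf t_I)$ is
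$$Q_h^I(x)=\sum\{\,p(l):\ l\in h,\ \ l_v<x_v\text{ for some }v\in I\,\},\qquad x\in\mathbb R^V .$$
This sum is finite because the $E_v^*$ have positive entries. It depends only on $x|_I$.

A *quasipolynomial* on a lattice is a function that is polynomial on each coset of a finite-index sublattice. Suppose $Q_h^I$ agrees with a quasipolynomial on the points of $\mathbb Z^I$ in a translate of the projected Lipman cone $\sum_v\mathbb R_{\ge0}E_v^*|_I$. The value of that quasipolynomial at $0$ is the *periodic constant* $\operatorname{pc}Z_h(\mathbf t_I)$.

Put
$$\zeta=\sum_v(\delta_v-2)E_v^*,\qquad Z_K=\zeta+\sum_vE_v,$$
$$\mathcal C=\zeta+\sum_v\mathbb R_{>0}E_v^*=\{x\in\mathbb R^V:(Ax)_v>\delta_v-2\text{ for all }v\}.$$
Let $N=\{v:\delta_v\ge3\}$ be the set of nodes. If $N\neq\emptyset$, the tree $T^{orb}$ has vertex set $N$, and two nodes are adjacent in it if no other node lies between them in $T$.

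### 1.2. The theorem

The main result of László and Szilágyi [LS] has three parts. Each holds for every $h\in H$.

**Theorem A (structure).** *Let $\Gamma$ be $T$ or $T^{orb}$, and let $I$ be its vertex set. For all $x\in\mathcal C$,*
$$Q_h^I(x)=\sum_{vw\text{ edge of }\Gamma}Q_h^{vw}(x)-\sum_{v\in I}(\deg_\Gamma v-1)\,Q_h^v(x).$$

**Theorem B (one quasipolynomial).** *For every nonempty $I\subseteq V$, there is a unique quasipolynomial on $L'$ that agrees with $Q_h^I$ on $L'\cap\mathcal C$. The periodic constant $\operatorname{pc}Z_h(\mathbf t_I)$ exists.*

In the next statement, a Laurent polynomial is a finite integer combination of monomials $\mathbf t_N^l$ with $l\in L'$.

**Theorem C (polynomial part).** *Assume $N\ne\emptyset$. For each nonempty $I\subseteq N$ there is a unique decomposition $f_h(\mathbf t_N)=P_h^I+f_h^{I,-}$ such that*

- *$P_h^I$ is a Laurent polynomial, each of whose monomials has a nonnegative exponent in some $t_v$ with $v\in I$;*
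- *the fraction $f_h^{I,-}$ has negative degree in every $t_v$ with $v\in I$.*

*Put*
$$f_h^-=\sum_{vw\text{ edge of }T^{orb}}f_h^{vw,-}-\sum_{v\in N}(\deg_{T^{orb}}v-1)f_h^{v,-}.$$
*Then the unique $P_h$ with $f_h(\mathbf t_N)=P_h+f_h^-$ is a Laurent polynomial, none of its monomials has all exponents negative, and $P_h(\mathbf 1)=\operatorname{pc}Z_h(\mathbf t_N)$.*

Section 5 matches these statements with the notation of [LS].

### 1.3. Earlier work

Némethi [N1] used lattice cohomology to prove Theorem B for $I=V$ and $x\in h$, on the cone $Z_K+\sum_v\mathbb Z_{>0}E_v^*$. He also identified the constant term with the normalized Seiberg–Witten invariant. Polynomial parts in one and two variables are due to Braun–Némethi [BN] and László–Némethi [LN].

The proof in [LS] uses the Szenes–Vergne formula [SV] in terms of Jeffrey–Kirwan residues. It also needs a factorization of the reduced functions $f(\mathbf t_I)$, an analysis of chambers of vector configurations, and a projection lemma for partition functions.

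Later, László, Nagy and Némethi [LNN1] proved a convexity property of modified counting functions, and a surgery formula for arbitrary $I$ and $x$ sufficiently deep in the cone. They take quasipolynomiality from [N1]. In [LNN2] they computed periodic constants from the expansion of $f$ at infinity, using chambers and multivariable Ehrhart–Macdonald–Stanley reciprocity. Polynomial parts are described as truncations of that expansion in [LS2] and [LNN2]. See also the monograph [N2].

### 1.4. What is new

The new contribution is the proof. We sort the terms $p(l)$ by the set of coordinates in which $l$ lies below $x$. For $\emptyset\ne S\subseteq V$, put
$$n_h(S,x)=\sum\{\,p(l):\ l\in h,\ \ \{v:l_v<x_v\}=S\,\}.$$

**Proposition 1.** *If $x\in\mathcal C$ and $S$ is disconnected, then $n_h(S,x)=0$.*

For $x\in L'$ this is equivalent, by inclusion–exclusion, to the convexity property of [LS, LNN1]. We prove it directly from (1), by the branch lemma below. Theorem A then reduces to the fact that a tree has one more vertex than it has edges.

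The argument works for real $x\in\mathcal C$. As a result it gives the surgery formula of [LNN1] on an explicit domain that is preserved under passage to subtrees. This reduces Theorem B and the duality of [LNN2] to partial fractions in one variable, and Theorem C follows.

We use no residues, chambers, Ehrhart theory, lattice cohomology or factorization of reduced functions. Sections 2–4 rely on no result from the literature. We borrow two ideas: induction by deleting a vertex [BN, N1], and the use of the expansion at infinity [LS2, LNN2].

## 2. The branch lemma and Theorem A

Fix $h$. In this section each variable $l_u$ ranges over $(r_h)_u+\mathbb Z$, so every $(Al)_u$ is an integer.

For adjacent vertices $v,w$, the *branch* $B=B_{vw}$ is the component of $T\setminus v$ that contains $w$. Given weights $\phi_u:\mathbb R\to\mathbb Z$ for $u\in V$, define
$$F_{vw}(l_v,l_w)=\sum_{(l_u)_{u\in B\setminus w}}\ \prod_{u\in B}\phi_u(l_u)\,p_u(l).$$
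A nonzero term has $(Al)_u\ge0$ for all $u\in B$, that is, $l|_B\in A_B^{-1}(l_vE_w+\mathbb Z_{\ge0}^B)$. Hence, for fixed $l_v$, only finitely many nonzero terms have $l_w$ below a given bound. So $F_{vw}$ is a finite sum, and it vanishes for $l_w\ll0$.

**Lemma 2 (branch lemma).** *Let $x\in\mathcal C$, and suppose each $\phi_u$ has a constant value $\epsilon_u$ on $[x_u,\infty)$. If $l_v\le x_v$ and $l_w\ge x_w$, then*
$$F_{vw}(l_v,l_w)=\epsilon(B):=\prod_{u\in B}\epsilon_u .$$

*Proof.* We use induction on $|B|$, for all $x$ at once. Adding a nonnegative multiple of $E_w^*$ to $x$ keeps it in $\mathcal C$ and lowers no coordinate. So we may assume $x_w=l_w$.

Let $u_1,\dots,u_k$ be the neighbours of $w$ other than $v$, where $k=\delta_w-1$. The argument includes the base case $k=0$. Put
$$\Delta_i(s)=(1-s)\sum_nF_{wu_i}(l_w,n)\,s^n .$$
By induction, $F_{wu_i}(l_w,n)=\epsilon(B_{wu_i})$ for all $n\ge x_{u_i}$. So $\Delta_i$ is a finite sum, its exponents are less than $x_{u_i}+1$, and $\Delta_i(1)=\epsilon(B_{wu_i})$.

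Let $m=A_{ww}l_w-l_v$. Since $p_w(l)=[s^m]\,(1-s)^{k-1}\prod_is^{l_{u_i}}$, we have
$$F_{vw}(l_v,l_w)=\epsilon_w\,[s^m]\,\frac{\Delta_1(s)\cdots\Delta_k(s)}{1-s}.$$
Because $(Ax)_w>k-1$,
$$m+1\ \ge\ A_{ww}x_w-x_v+1\ =\ (Ax)_w+1+\sum_ix_{u_i}\ >\ \sum_i(x_{u_i}+1).$$
Thus the exponents of $\Delta_1\cdots\Delta_k$ are less than $m+1$. They lie in $m+\mathbb Z$, so they are at most $m$. Therefore $F_{vw}(l_v,l_w)=\epsilon_w\Delta_1(1)\cdots\Delta_k(1)=\epsilon(B)$. ∎

*Proof of Proposition 1.* Let $S$ be any nonempty subset of $V$. Let $\phi_u$ be the indicator of $(-\infty,x_u)$ for $u\in S$, and of $[x_u,\infty)$ for $u\notin S$. Then
$$n_h(S,x)=\sum_l\prod_u\phi_u(l_u)p_u(l),$$
and $\epsilon_u$ is $0$ on $S$ and $1$ off $S$.

Let $C$ be a component of $S$, and let $\partial C$ be the set of vertices outside $C$ that are adjacent to it. Each $w\in\partial C$ lies outside $S$ and has exactly one neighbour $v\in C$. The corresponding branches $B_{vw}$ partition $V\setminus C$.

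Fix $l_v<x_v$ for $v\in C$ and $l_w\ge x_w$ for $w\in\partial C$, and sum over all other coordinates. By Lemma 2 the result is
$$\prod_{v\in C}p_v(l)\cdot\prod_{u\notin C}\epsilon_u .$$
This is zero unless $S=C$. ∎

For connected $S$, the same computation gives
$$n_h(S,x)=\sum_{\substack{l_v<x_v\ (v\in S)\\ l_w\ge x_w\ (w\in\partial S)}}\ \prod_{v\in S}p_v(l). \tag{2}$$

*Proof of Theorem A.* By Proposition 1, each $Q_h^J(x)$ is the sum of $n_h(S,x)$ over the connected sets $S$ that meet $J$. For connected $S$, the set $U=S\cap I$ is empty or spans a subtree of $\Gamma$. The coefficient of $n_h(S,x)$ on the right side of the asserted identity is
$$\#\{\text{edges of }\Gamma\text{ meeting }U\}-\sum_{v\in U}(\deg_\Gamma v-1)=|U|-\#\{\text{edges of }\Gamma\text{ inside }U\}.$$
This is $1$ if $U\ne\emptyset$ and $0$ otherwise, which is the coefficient on the left side. ∎

## 3. Theorem B

For $x\in L'$, we write $Q^I(x)$ and $n(S,x)$ without a subscript when $h=x+L$. We also write $Q(T;x)=Q^V(x)$.

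For $y\in\mathbb R^V$, let $\lceil y\rceil_h$ be the element of $h$ in $y+[0,1)^V$. For $l\in h$, the conditions $l_v<y_v$ and $l_v<(\lceil y\rceil_h)_v$ are equivalent. In particular,
$$Q_h^I(y)=Q^I(\lceil y\rceil_h). \tag{3}$$

Call $x\in L'$ *good* if $x-q\in\mathcal C$ for some $q\in[0,1)^V$. By the same equivalence, Proposition 1, formula (2) and Theorem A hold at every good $x$, with $h=x+L$.

For a subtree $B$, with valencies $\delta_v^B$, put $\rho_Bx=A_B^{-1}\big((Ax)|_B\big)$. This is a homomorphism from $L'$ to the corresponding lattice of $B$. Since $(AZ_K)_v=A_{vv}-2$, it sends $Z_K$ to the vector $Z_K$ of $B$.

**Lemma 3 (surgery).** *Let $x$ be good. Then $\rho_Bx$ is good for every subtree $B$. For every nonempty $I\subseteq V$,*
$$Q(T;x)=Q^I(x)+\sum_{B\text{ component of }T\setminus I}Q(B;\rho_Bx). \tag{4}$$

*Proof.* Choose $q\in[0,1)^V$ with $x-q\in\mathcal C$. For $v\in B$,
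$$\big(A_B(\rho_Bx-q|_B)\big)_v=(A(x-q))_v-\sum_{w\sim v,\ w\notin B}q_w\ >\ \delta_v-2-(\delta_v-\delta_v^B)=\delta_v^B-2.$$
So $\rho_Bx$ is good.

Now put $l=x+y$ in (2). Each variable $y_w\ge0$ with $w\in\partial S$ occurs in just one factor $p_v$. Summing over it divides the series in that factor by $1-s$. Hence, for connected $S$,
$$n(S,x)=\sum_{y\in\mathbb Z_{<0}^S}\ \prod_{v\in S}[s^{(Ax)_v+(A_Sy)_v}]\,(1-s)^{\delta_v^S-2}.$$
This depends only on $A_S$ and $(Ax)|_S$. So for $S\subseteq B$ it has the same value for $(T,x)$ as for $(B,\rho_Bx)$.

By Proposition 1, $Q(T;x)-Q^I(x)$ is the sum of $n(S,x)$ over the connected sets $S$ disjoint from $I$. Each of these lies in exactly one component $B$ of $T\setminus I$. By Proposition 1 for $B$, those lying in $B$ contribute $Q(B;\rho_Bx)$. ∎

Since $\sum_v(\delta_v-2)=-2$ is even, $f(\mathbf t)=\mathbf t^\zeta f(\mathbf t^{-1})$. Expand $f$ at infinity, using $(1-\mathbf t^a)^{-1}=-\sum_{k\ge1}\mathbf t^{-ka}$. The expansion of $1/D$ has exponents in $L$, so we may take $h$-parts. Thus the expansion of $f_h$ at infinity is
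$$\sum_{l\in h}p(\zeta-l)\,\mathbf t^l. \tag{5}$$
For $x,l\in h$, the condition $(\zeta-l)_v<(Z_K-x)_v$ means $l_v\ge x_v$. Therefore
$$Q^I(Z_K-x)=\sum\{\,p(\zeta-l):\ l\in h,\ \ l_v\ge x_v\text{ for some }v\in I\,\}. \tag{6}$$

**Proposition 4.** *For every nonempty $I\subseteq V$, there is a unique quasipolynomial $\mathfrak Q^I$ on $L'$ that agrees with $Q^I$ at all good points. It satisfies $\mathfrak Q^I(Z_K-x)=\mathfrak Q^I(x)$ for all $x\in L'$.*

*Proof.* In the coordinates $Ax$, every translate of $\mathcal C$ is a translated orthant. A quasipolynomial that vanishes on the lattice points of such a set is zero. This gives uniqueness.

First let $I=\{v\}$, and put
$$\mathfrak Q^v(x)=Q^v(x)+Q^v(Z_K-x).$$
This function has the required symmetry. If $x$ is good then $x_v>\zeta_v$, whereas $p(\zeta-l)\neq0$ forces $l_v\le\zeta_v$. So the second term vanishes at good points, by (6).

To see that $\mathfrak Q^v$ is a quasipolynomial, fix $h$ and consider the one-variable rational function
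$$g(t_v)=t_v^{-(r_h)_v}f_h(t_v)\,\frac{t_v}{1-t_v}.$$
Let $x\in h$ and $n=x_v-(r_h)_v$. The coefficient of $t_v^n$ in the expansion of $g$ at $0$ is $Q^v(x)$. By (5) and (6), its coefficient in the expansion at $\infty$ is $-Q^v(Z_K-x)$. So $\mathfrak Q^v(x)$ is the difference of the two coefficients.

By partial fractions, $g$ is a Laurent polynomial plus a linear combination of terms $(1-\omega t_v)^{-k}$, with $\omega$ a root of unity. For a Laurent polynomial the difference is $0$. For $(1-\omega t_v)^{-k}$ it is
$$\omega^n\,\frac{(n+1)\cdots(n+k-1)}{(k-1)!}\qquad\text{for every }n\in\mathbb Z.$$
Hence $\mathfrak Q^v$ is a quasipolynomial.

Now use induction on $|V|$. By the inductive hypothesis and Lemma 3, each term $Q(B;\rho_Bx)$ in (4) agrees at good $x$ with a quasipolynomial invariant under $x\mapsto Z_K-x$. Formula (4) with $I=\{v\}$ therefore proves the proposition for $Q^V$. Formula (4) with arbitrary $I$ then proves it for $Q^I$. ∎

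*Proof of Theorem B.* If $x\in\mathcal C$, then $\lceil x\rceil_h$ is good, so (3) gives $Q_h^I(x)=\mathfrak Q^I(\lceil x\rceil_h)$. The right side is a quasipolynomial on $L'$, because $\lceil x\rceil_h-x$ is $L$-periodic. Uniqueness follows as in Proposition 4.

For $v\notin I$, the identity $\mathfrak Q^I(x+E_v)=\mathfrak Q^I(x)$ holds on $\mathcal C\cap(\mathcal C-E_v)$. This set is a translate of $\mathcal C$, so the identity holds everywhere. Consequently, if $x\in\mathcal C$ and $y=x|_I$ lies in $\mathbb Z^I$, then $Q_h^I(x)=\mathfrak Q^I(r_h+y)$, where $y$ is extended by zeros. So the periodic constant exists, and
$$\operatorname{pc}Z_h(\mathbf t_I)=\mathfrak Q^I(r_h). \tag{7}$$
∎

## 4. Theorem C

*Proof.* For any Laurent polynomial $P$, we can write $f_h(\mathbf t_N)-P=R/D(\mathbf t_N)$ with $R$ a Laurent polynomial. If $D$ has degree $e$ in $t_v$, then the expansion of $1/D$ at infinity has degree $-e$ in $t_v$. So $R/D$ has negative degree in $t_v$ if and only if every monomial of its expansion at infinity has negative $t_v$-exponent.

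By (5), the two conditions on the decomposition therefore say exactly that
$$P_h^I=\sum\{\,p(\zeta-l)\,\mathbf t_N^l:\ l\in h,\ \ l_v\ge0\text{ for some }v\in I\,\}. \tag{8}$$
For $l\in h$, the condition $l_v\ge0$ is equivalent to $l_v\ge(r_h)_v$. So by (6) the sum (8) is finite, which proves existence and uniqueness, and
$$P_h^I(\mathbf 1)=Q^I(Z_K-r_h).$$

In a tree, $\#\{\text{edges}\}-\sum_v(\deg v-1)=1$. Hence
$$P_h=f_h(\mathbf t_N)-f_h^-=\sum_{vw\text{ edge of }T^{orb}}P_h^{vw}-\sum_{v\in N}(\deg_{T^{orb}}v-1)P_h^v .$$
By (8), this is a Laurent polynomial with the stated support.

Finally, $Z_K-r_h$ is good. Indeed, $Z_K-r_h-\zeta\in(0,1]^V$, so for small $\varepsilon>0$ the point $Z_K-r_h$ exceeds $\zeta+\varepsilon\sum_vE_v^*\in\mathcal C$ by a vector in $[0,1)^V$. Theorem A at this good point, Proposition 4 and (7) give
$$P_h(\mathbf 1)=Q^N(Z_K-r_h)=\mathfrak Q^N(Z_K-r_h)=\mathfrak Q^N(r_h)=\operatorname{pc}Z_h(\mathbf t_N).$$
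∎

The same chain of equalities gives $P_h^I(\mathbf 1)=\operatorname{pc}Z_h(\mathbf t_I)$ for every nonempty $I\subseteq N$.

## 5. Comparison with the formulations of [LS]

The proofs of Theorems A–C are complete. This section recovers the other forms in which [LS] state them.

### 5.1. Coefficient functions and the recursion

Let $q_h^I(x)$ be defined like $Q_h^I(x)$, with "for all $v\in I$" in place of "for some $v\in I$". Since $q_h^{vw}=Q_h^v+Q_h^w-Q_h^{vw}$, Theorem A also reads $Q_h^I=\sum_vq_h^v-\sum_{vw}q_h^{vw}$. This is its coefficient form in [LS]. By inclusion–exclusion and Theorem B, every $q_h^I$ is a quasipolynomial on $L'\cap\mathcal C$.

Quasipolynomiality is also stated in [LS] for the function $C_H=\sum_hC_h\cdot h$, where
$$C_h(x)=\sum_{I\neq\emptyset}(-1)^{|I|-1}\,[\mathbf t_I^x]\ Z_h(\mathbf t_I)\prod_{v\in I}\frac{t_v}{1-t_v}.$$
Let $J=\{v:x_v-(r_h)_v\in\mathbb Z\}$. The coefficient indexed by $I$ is $q_h^I(x)$ if $I\subseteq J$, and $0$ otherwise. So $C_h(x)=Q_h^J(x)$, with $Q_h^\emptyset=0$. Since $J$ depends only on $h$ and $x+L$, Theorem B covers $C_H$ too.

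By uniqueness, (4) extends to an identity of quasipolynomials on all of $L'$. When $I$ is a single leaf, this is the recursion in the last section of [LS].

### 5.2. The shape of the remainders

In [LS], $P_h^v$ is defined by division with remainder in $t_v$. This is our case $I=\{v\}$. For an edge $vw$ of $T^{orb}$, they split the remainder $f_h^{vw,-}$ into three fractions. Only the sum enters Theorem C. For completeness we recover the splitting, by the long division of [LN, LS].

Project all exponents to the $(v,w)$-plane. Let $B=B_{vv'}$ be the branch at $v$ containing $w$. For $u\notin B$ we have $E_u^*|_B=(E_u^*)_v\,A_B^{-1}E_{v'}$. So $E_u^*$ projects to a positive multiple of the projection of $E_v^*$. The same holds with $v$ and $w$ exchanged, and every leaf or node falls under one of these two cases.

Grouping the leaves accordingly, write $f=R/(D_1D_2)$. The exponents of $D_1$ and $D_2$ lie on segments $[0,\alpha]$ and $[0,\beta]$, with leading monomials at $\alpha$ and $\beta$. The exponents of $R$ lie in the cone $\{a\alpha+b\beta:a,b\ge0\}$. Also $\alpha_v\beta_w>\alpha_w\beta_v$, since $A^{-1}$ is positive definite.

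Divide $R$ by $D_1$ with respect to the degree $a$, and the remainder by $D_2$ with respect to the degree $b$. This gives
$$R=R_2D_1+R_1D_2+P''',$$
with $R_1,R_2$ supported in the cone and $P'''$ in $[0,1)\alpha+[0,1)\beta$.

Next divide $R_1=P_1D_1+P'$ with respect to $t_w$, and $R_2=P_2D_2+P''$ with respect to $t_v$. Division by $D_1$ preserves the condition $b\ge0$, so $P'$ is supported in $[0,1)\alpha-\mathbb R_{\ge0}E_v$. Likewise $P''$ is supported in $[0,1)\beta-\mathbb R_{\ge0}E_w$. Thus
$$f=(P_1+P_2)+\frac{P'}{D_1}+\frac{P''}{D_2}+\frac{P'''}{D_1D_2},$$
which is the form required in [LS]. These support conditions force all three fractions to have negative degree in $t_v$ and in $t_w$. Every monomial of $P_1+P_2$ has a nonnegative exponent in $t_v$ or $t_w$. By the uniqueness in Theorem C, the $h$-part of $P_1+P_2$, evaluated at $\mathbf t_N$, is our $P_h^{vw}$. So our $P_h$ is the polynomial of [LS].

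### 5.3. The Seiberg–Witten invariant

Suppose $p(\zeta-l)\ne0$ and $l_v<0$ at all nodes. Then $(Al)_u\le\delta_u-2\le0$ for $u\notin N$. So for each component $B$ of $T\setminus N$, the vector $A_B(l|_B)$ is nonpositive and nonzero. It follows that all coordinates of $l$ are negative.

By (6), therefore, $Q^N(Z_K-r_h)=Q^V(Z_K-r_h)$. Hence $P_h(\mathbf 1)=\mathfrak Q^V(r_h)=\operatorname{pc}Z_h(\mathbf t)$. This recovers the reduction theorem of [LN].

Let $M$ be the plumbed 3-manifold, and put $K=-Z_K$ and $y^2=-y^{\top}Ay$. Némethi's theorem [N1, Theorem A] states that
$$Q^V(x)=-\frac{(K+2x)^2+|V|}{8}-\mathfrak{sw}_{-h*\sigma_{can}}(M)$$
for all $x\in h$ that lie in $Z_K+\sum_v\mathbb Z_{>0}E_v^*$. By uniqueness, the right side equals $\mathfrak Q^V(x)$ for all $x\in h$. Therefore
$$P_h(\mathbf 1)=-\frac{(K+2r_h)^2+|V|}{8}-\mathfrak{sw}_{-h*\sigma_{can}}(M).$$
This topological interpretation is the only place where we use an outside result, and [LS] use the same result for it.
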